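\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PoC}{\mathrm{PoC}}

\title{\bf The Price of Connectivity for Two Agents: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider two agents who divide the vertices of a graph into connected bundles.
Bei, Igarashi, Lu, and Suksompong proved that if the graph is biconnected, each agent can receive $3/4$ of her unconstrained maximin share.
We give a short, self-contained proof of this theorem that uses no ear decomposition, no bipolar ordering, and no normalization of the maximin partition.
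The proof shows that the lighter parts of two suitable connected bipartitions cover all goods but one.
We also give short proofs of two companion theorems, which determine the price of connectivity of every graph with a cut vertex and the graphs that guarantee envy-freeness up to $k$ goods.
\end{abstract}

\section{Introduction}

We consider the division of indivisible goods that are the vertices of a graph, where every agent must receive a connected bundle \citep{Bouveret17}.
A standard benchmark for an agent is her \emph{maximin share (MMS)}, the value she can secure by partitioning the goods and taking the worst part.
Requiring the parts to be connected can lower this value, and \citet{Bei22} named the worst-case ratio for a given graph its \emph{price of connectivity (PoC)}.

Their central result for two agents is that the PoC of a biconnected graph is at most $4/3$, whereas a cut vertex forces it to be at least $2$.
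The proofs of the bound $4/3$ that we know all transfer goods from one bundle to the other one at a time, keeping both bundles connected.
A structural result on biconnected graphs is then needed to show that such transfers are possible.
We show that this step can be avoided.

\subsection{Our Contributions}

Call a set of goods a \emph{light side} if it is the less valuable part of a connected bipartition.
In \textbf{Section~\ref{sec:mms}}, we prove the bound $4/3$ (Theorem~\ref{thm:main}) by choosing two disjoint light sides, one around each of the two most valuable goods, that cover as many goods as possible.
If two or more goods were left over, we could share the leftover goods between the two sets so as to obtain a connected bipartition in which both sets have grown.
One of its parts is light, and it does not matter which.
Hence at most one good is left over, and one chain of inequalities finishes the proof.
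Table~\ref{table:comparison} compares this argument with earlier ones.
In the same section, we use a single maximal light side to determine the PoC of graphs with a cut vertex.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{3.9cm}|p{5.3cm}|p{5cm}|}
\hline
Proof & Graph-theoretic ingredient & Treatment of the values \\ \hline\hline
\citet{Chlebikova96} & Existence of two vertices that can each be transferred alone & Cases according to the third largest value \\ \hline
\citet{Bei22} & Cycle through two vertices, ear decomposition, bipolar ordering & Reduction to MMS partitions with equal parts \\ \hline
\citet{Hummel24} & Bipolar ordering with prescribed ends (cited) & Cases according to the largest and third largest values \\ \hline
This paper & Two disjoint connected sets extend to a connected bipartition & One chain of inequalities, unless a good is worth more than half \\ \hline
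\end{tabular}
\caption{Arguments that yield the factor $3/4$ on biconnected graphs.}
\label{table:comparison}
\end{table}

In \textbf{Section~\ref{sec:ef}}, we turn to the characterization by \citet{Bei22} of the graphs that guarantee envy-freeness up to $k$ goods for two agents.
The hard direction was proved by choosing an extremal path in the block decomposition and analyzing two switching operations.
We construct the path greedily, and no switching is needed.

All three theorems are due to \citet{Bei22} and are proved here in full; our contribution lies in the proofs.
Section~\ref{sec:mms} relies on no outside result, and Section~\ref{sec:ef} only on textbook properties of blocks.

\subsection{Related Work}

The closest arguments are those in Table~\ref{table:comparison}.
\citet{Chlebikova96} gave a $4/3$-approximation algorithm for the most balanced connected bipartition of a vertex-weighted graph, and \citet[Lemma~4.4]{Hummel24} obtained the same factor from the bipolar orderings of \citet{Lempel67}.
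These two results are phrased in terms of the best connected bipartition, but on biconnected graphs their estimates also apply to the unconstrained MMS.
We borrow the idea of starting from the two most valuable goods from \citet{Bei22}.
The observation that two of the three most valuable goods must share a part is used by Chleb\'{\i}kov\'{a} and by Hummel and Igarashi, and our final inequality merges their cases.
The step that we believe to be new in this context is the extremal choice of a pair of light sides.

Our treatment of cut vertices resembles the local improvement arguments of \citet{Chen21} and \citet{Moura21} for balanced tripartitions, which also end either in a balanced partition or at a vertex whose removal leaves only small components.
Designating a small side of every separation is familiar from the theory of tangles \citep{Robertson91}.
For envy-freeness, the case $k=1$ and the discrete cut-and-choose protocol are due to \citet{Bilo22}.
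The path that we construct starts from a centroid \citep{Jordan69}, in the manner of central paths of trees \citep{Slater82}.

\section{Preliminaries}
\label{sec:prelim}

Let $G$ be a connected graph whose vertex set $M$ consists of $m\ge 2$ goods.
A set of goods is \emph{connected} if it is empty or induces a connected subgraph.
A \emph{connected bipartition} is a partition of $M$ into two nonempty connected sets.
The graph $G$ is \emph{biconnected} if it has no cut vertex, that is, if $G-x$ is connected for every $x\in M$.
We will use the following fact.
\begin{quote}
\textbf{Extension.} In a connected graph, any two disjoint nonempty connected sets can be enlarged to the two parts of a connected bipartition.
\end{quote}
Indeed, as long as some vertex is uncovered, some uncovered vertex is adjacent to one of the two sets, and we can add it to that set.

Until Section~\ref{sec:ef}, a utility function $u$ is nonnegative and additive.

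\begin{definition}
Let $\mu$ be the maximum of $\min\{u(X),u(Y)\}$ over all partitions $(X,Y)$ of $M$, and let $\gamma$ be the maximum over connected bipartitions only.
We call $\mu$ the \emph{MMS}, a partition attaining it an \emph{MMS partition}, and $\gamma$ the \emph{graph maximin share}.
The \emph{price of connectivity} for two agents is $\PoC(G,2)=\sup_u \mu/\gamma$, where $0/0$ is read as $1$.
\end{definition}

We have $\mu\le u(M)/2$.
Moreover, $\mu\le u(M\setminus\{x\})$ for every good $x$, since one part of an MMS partition avoids $x$.
An upper bound $\PoC(G,2)\le\alpha$ gives two agents with different utilities a $1/\alpha$ fraction of their MMS: one agent proposes her best connected bipartition, and the other chooses a part.

\begin{definition}
A \emph{side} is a part of a connected bipartition.
A side $S$ is \emph{light} if $u(S)\le u(M)/2$.
\end{definition}

Thus \emph{every connected bipartition has a light part, and every light side has value at most $\gamma$.}

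\section{Maximin Share Fairness}
\label{sec:mms}

We start with graphs that have a cut vertex, for which one light side suffices.
The proof of the main theorem, which follows, is independent of this case.

\begin{theorem}[{\citealp[Theorem~3.1]{Bei22}}]
\label{thm:cut}
Suppose that $G$ has a cut vertex, and let $k\ge2$ be the largest number of components of $G-v$ over all $v\in M$.
Then $\PoC(G,2)=k$.
\end{theorem}

\begin{proof}
For the lower bound, we recall the instance of Bei et al.
Take $v$ such that $G-v$ has $k$ components.
Give value $k$ to $v$, value $1$ to one good in each component, and value $0$ to the rest.
Then $\mu=k$, while a side that avoids $v$ has value at most $1$, so $\gamma\le1$.

For the upper bound, fix $u$ and let $A$ be an inclusion-maximal light side.
By maximality, the complement of any side that properly contains $A$ is light.

If $A$ has only one neighbor $x$ outside $A$, then $A$ is a component of $G-x$.
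Any other component is the complement of a side that contains $A\cup\{x\}$, so it is light as well.
Hence $\mu\le u(M\setminus\{x\})\le k\gamma$.

If $A$ has two neighbors $x,y$ outside $A$, extend $\{x\}$ and $\{y\}$ to a connected bipartition $(X,Y)$ of the connected graph $G-A$.
Then $A\cup X$ and $A\cup Y$ are sides, so their complements $Y$ and $X$ are light.
Hence $2\mu\le u(A)+u(X)+u(Y)\le3\gamma$, and again $\mu\le k\gamma$.
\end{proof}

For biconnected graphs we use two light sides.
The following lemma lets us enlarge both at once.
Its hypothesis on components always holds in a biconnected graph; the extra generality is for Section~\ref{sec:ef}.

\begin{lemma}
\label{lem:split}
Let $A$ and $C$ be disjoint sides that leave at least two goods uncovered.
Suppose that for every good $x$, each component of $G-x$ meets $A\cup C$.
Then there is a connected bipartition $(A',C')$ with $A\subsetneq A'$ and $C\subsetneq C'$.
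\end{lemma}

\begin{proof}
Let $R=M\setminus(A\cup C)$.
Since $A\cup R=M\setminus C$ is connected, $A$ has a neighbor $x\in R$.
Likewise, $C$ has a neighbor $y\in R$.
We can choose $x\ne y$: otherwise $x$ is the only neighbor of $A\cup C$ in $R$, and the nonempty set $R\setminus\{x\}$ contains a component of $G-x$.
Now extend $A\cup\{x\}$ and $C\cup\{y\}$ to a connected bipartition.
\end{proof}

We are ready to prove the main theorem.

\begin{theorem}[{\citealp[Theorem~3.4]{Bei22}}]
\label{thm:main}
Every biconnected graph $G$ satisfies $\PoC(G,2)\le 4/3$.
\end{theorem}

\begin{proof}
Fix $u$.
If $m=2$ then $\gamma=\mu$, so let $m\ge3$.
Let $s$ and $t$ be the two most valuable goods, with $u(s)\ge u(t)$.
Since $G$ is biconnected, every single good is a side.
If $\{s\}$ is not light, then $M\setminus\{s\}$ is light and $\mu\le u(M\setminus\{s\})\le\gamma$.
So assume that $\{s\}$, and hence $\{t\}$, is light.

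Choose disjoint light sides $A\ni s$ and $C\ni t$ that cover as many goods as possible.
At most one good is uncovered.
Otherwise, Lemma~\ref{lem:split} gives a connected bipartition $(A',C')$, one of whose parts is light, and then $(A',C)$ or $(A,C')$ is a better pair.
Hence $A\cup C\supseteq M\setminus\{x\}$ for some good $x\notin\{s,t\}$.

Let $(X,Y)$ be an MMS partition.
Two of the goods $s,t,x$ lie in the same part, say $X$, so $u(X)\ge 2u(x)$.
Therefore
\[
2\gamma\;\ge\;u(A)+u(C)\;\ge\;u(M)-u(x)\;\ge\;\tfrac12\,u(X)+u(Y)\;\ge\;\tfrac32\,\mu. \qedhere
\]
\end{proof}

The proof is also a polynomial-time algorithm, because deciding whether a side is light requires neither $\mu$ nor $\gamma$.
If $m=2$ or $\{s\}$ is not light, we return $\{s\}$ and its complement.
Otherwise, we start from $(\{s\},\{t\})$ and improve the pair at most $m-3$ times, using one graph search each time.
We then return the more valuable of $A$ and $C$ together with its complement; these are worth at least $3\mu/4$ and $u(M)/2$, respectively.

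As \citet{Bei22} observed, the bound is attained whenever deleting two vertices $a,b$ disconnects the biconnected graph $G$.
Take $c,d$ in different components of $G-\{a,b\}$, give $a,b,c,d$ the values $2,2,3,1$, and give all other goods value $0$.
Then $\mu=4$, but no side contains $c,d$ and avoids $a,b$, so $\gamma\le3$.

\section{Envy-Freeness Relaxations}
\label{sec:ef}

In this section, utilities are monotonic and need not be additive.
An allocation $(M_1,M_2)$ of all goods is \emph{envy-free up to $k$ goods (EF$k$)} if, for $\{i,j\}=\{1,2\}$, there is a set $S\subseteq M_j$ with $|S|\le k$ and $u_i(M_i)\ge u_i(M_j\setminus S)$.
A \emph{bipolar ordering} of a graph is an ordering of its vertices in which all prefixes and suffixes are connected.

A \emph{block} is a maximal biconnected subgraph.
The \emph{block decomposition} $B(G)$ is the tree whose nodes are the blocks and cut vertices of $G$, with each block joined to the cut vertices it contains \citep[Section~5.2]{Bondy08}.
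Its leaves are blocks.
Let $P$ be a path in $B(G)$, always assumed to contain a block, and let $U$ be the set of goods in the blocks of $P$.
Each component of $G-U$ has exactly one neighbor in $U$, which is a cut vertex of $G$.
The goods in that component are called \emph{dependents} of this neighbor.

\begin{theorem}[{\citealp[Theorem~4.3]{Bei22}}]
\label{thm:efk}
For every connected graph $G$ and integer $k\ge1$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] For some path $P$ in $B(G)$, no cut vertex in a block of $P$ has more than $k-1$ dependents.
\item[$(2)$] There is a partition of $M$ into connected sets of size at most $k$ such that contracting each set yields a graph with a bipolar ordering.
\item[$(3)$] Any two agents with monotonic utilities have a connected EF$k$ allocation.
\item[$(4)$] Any two agents with identical additive utilities, in which each good has value $0$ or $1$, have a connected EF$k$ allocation.
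\end{enumerate}
\end{theorem}

\begin{proof}
To show $(1)\Rightarrow(2)$, group each good of $U$ with its dependents.
These sets are connected and have size at most $k$.
Contracting them yields the graph $H=G[U]$, whose blocks form a path.
Choose distinct vertices $s,t$ in the first and last block, respectively, that are not cut vertices of $H$.
For every $x\in U$, each component of $H-x$ contains $s$ or $t$.
Take a maximal chain of sides of $H$ that starts with $\{s\}$ and ends with $U\setminus\{t\}$.
If consecutive members $S\subsetneq S'$ differed by two or more vertices, Lemma~\ref{lem:split}, applied in $H$ to $S$ and $U\setminus S'$, would give a side strictly between them.
So the chain adds one vertex at a time and defines a bipolar ordering.

To show $(2)\Rightarrow(3)$, we run the protocol of \citet{Bilo22} on the sets $V_1,\dots,V_q$ of the partition, listed in bipolar order.
Write $L_j=\bigcup_{i<j}V_i$ and $R_j=\bigcup_{i>j}V_i$, and take the least $j$ with $u_1(L_j\cup V_j)\ge u_1(R_j)$.
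We also have $u_1(R_j\cup V_j)\ge u_1(L_j)$, by minimality if $j>1$ and trivially if $j=1$.
Agent~2 takes whichever of $L_j$ and $R_j$ she prefers, and agent~1 takes the rest.
Both bundles are connected, agent~1 has no envy, and agent~2 has none once $V_j$ is removed.

The implication $(3)\Rightarrow(4)$ is trivial.
To show $(4)\Rightarrow(1)$, we may assume that $G$ has a cut vertex.
Place each cut vertex at its own node of $B(G)$, and every other good at its unique block.
A \emph{branch} at a node $z$ is the set of goods placed in one component of $B(G)-z$.
The branches at a cut vertex $v$ are the components of $G-v$.
Each branch at a block contains exactly one vertex of that block, its \emph{root}, and no other vertex of the branch has a neighbor outside the branch.

Let $z_0$ be a node at which every branch has at most $m/2$ goods.
(To find one, keep stepping into a branch with more than $m/2$ goods; no step is ever reversed.)
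Form $P$ by walking from $z_0$ into two largest branches, or into its only branch if $z_0$ is a leaf.
Continue each walk until it reaches a leaf, always entering a largest branch other than the one just left.
At a node $z\ne z_0$, the branch in the direction of $z_0$ has at least $m/2$ goods, since its complement lies in a branch at $z_0$.
It is therefore a largest branch at $z$.
Consequently, \emph{at each node of $P$ that is not a leaf of $B(G)$, the path runs through two largest branches.}

Suppose that a cut vertex $v$ in a block of $P$ has a set $D$ of at least $k$ dependents.
If $v$ is a node of $P$, let $z=v$; then $D$ is the union of the branches at $z$ that $P$ does not enter.
Otherwise, let $z$ be the block of $P$ containing $v$; then $D\cup\{v\}$ is a branch at $z$ that $P$ does not enter.
In either case, $z$ is not a leaf.
Let $L$ and $R$ be the two branches at $z$ that $P$ enters, and let $r$ be the largest size of a branch at $z$ contained in $D\cup\{v\}$.
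By the choice of $P$, we have $|L|,|R|\ge r$.

We now use the utilities of Bei et al.
Give value $1$ to all of $D\cup\{v\}$, to $r$ goods of $L$, and to $r$ goods of $R$, and give value $0$ to the rest.
The total value is at least $2r+k+1$, and every branch at $z$ has value at most $r$.
In any connected allocation, one bundle has all of its value in a single branch at $z$.
If $z=v$, this holds for the bundle that avoids $v$.
If $z$ is a block, a bundle that meets two of $L$, $R$, and $D\cup\{v\}$ contains two of their three roots, and this cannot happen for both bundles.
Thus one bundle is worth at most $r$ and the other at least $r+k+1$, so no connected allocation is EF$k$.
This contradicts~$(4)$, and hence $P$ satisfies~$(1)$.
\end{proof}

\section{Conclusion and Future Work}

In this paper, we derived the $3/4$ maximin share guarantee for biconnected graphs from one extremal choice, and gave short proofs of the two companion theorems for two agents.
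The covering step in Theorem~\ref{thm:main} uses only the fact that every connected bipartition has a light part; additivity enters when we bound the value of the uncovered good.
The same step may therefore be useful for other classes of utilities.
We have not addressed the results of \citet{Bei22} for three or more agents, nor their conjecture that the PoC of a biconnected graph is determined by its linkedness.
It would be interesting to know whether light sides grown from more than two goods give better bounds on highly linked graphs.

\end{document}
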